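# Parameterized Regular Expressions and Their Lower Bounds: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract**

A parameterized regular expression contains variables that stand for letters. Barceló, Libkin and Reutter proved that it is EXPSPACE-complete to decide whether some word matches such an expression under every valuation of its variables. We give a short proof of this theorem, directly from Turing machines and over the binary alphabet. To verify a computation, a tape cell only has to know, at each step, the instruction executed and whether the head is to its left, on it, or to its right. All cells can therefore use one fixed regular expression, and the variables serve to compare two numbers. Complementing the fixed expression gives the EXPSPACE lower bound for universality under the possibility semantics, which originally required a second reduction. Both bounds extend to expressions without repeated variables, over every alphabet with at least two letters.

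## 1 Introduction

Consider the expression $z1 \mid 0z$, where $0$ and $1$ are letters and $z$ is a variable that ranges over them. It denotes $\{01,00\}$ when $z=0$, and $\{11,01\}$ when $z=1$. Thus three words *possibly* match it, and only $01$ *certainly* does. In general, a parameterized regular expression $e$ defines a language $\mathcal L_\Diamond(e)$ of possible matches and a language $\mathcal L_\Box(e)$ of certain matches.

Motivated by graph databases and program analysis, Barceló, Libkin and Reutter [1] determined the complexity of the standard problems for these languages. The difficult part of their classification consists of two EXPSPACE lower bounds: for nonemptiness of $\mathcal L_\Box(e)$ (their Theorem 1) and for universality of $\mathcal L_\Diamond(e)$ (their Theorem 4). Our goal is a simple proof of the first theorem. The second then follows from the same construction.

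**Reductions that list configurations** The proofs in [1] write a computation as a sequence of exponentially long configurations, with a binary address on every cell. (We refer throughout to the arXiv version.) For nonemptiness, six groups of expressions check the format, the address counter, the first and last configurations, the transfer of cell contents, and the moves. A further lemma merges these polynomially many expressions into one. For universality, a separate reduction describes more than twenty kinds of error.

Recently, Delb et al. [2, Theorem 3.1] proved EXPSPACE-hardness for a closely related model of deterministic automata with Boolean parameters. They also list addressed configurations, and construct automata for six conditions over an alphabet that grows with the input. Haase and Piórkowski [3] use exponentially wide tilings for a related problem about automatic relations.

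**Reductions that list steps** Lower bounds for intersections of automata go back to Kozen [5]. The closest to our proof is due to Wehar [9], [10, Section 4]. There a word lists the steps of a machine together with the head positions, and automata built for the individual tape positions check the moves and the symbols read. We use this encoding. From [1] we take the idea that a valuation selects a cell, and the use of an expression like $z1\mid 0z$ to impose two conditions at once (see the proof of Proposition 1 there).

**The simplification** What we add is that a cell needs to see the head position only through a comparison with its own address. Its whole test is then a regular language that depends neither on the cell, nor on the input, nor on the space bound. Kleene's theorem supplies expressions of constant size for this language and for its complement. It remains to express "less than", "equal to" and "greater than", and each takes one line once bits are written in the familiar code $0\mapsto 01$, $1\mapsto 10$. The proof needs no encoding of configurations, no expression for incrementing a counter, and no lemma for merging many expressions.

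**Organization** Sections 2 and 3 fix the notation and the problems. Section 4.1 contains the entire proof of the main theorem. The rest of Section 4 and Section 5 recover the other entries of the classification in [1, Fig. 1]. Proofs of the supplementary results are in the appendix.

## 2 Preliminaries

A *parameterized regular expression* over a finite alphabet $\Sigma$ is a regular expression over $\Sigma\cup\mathcal W$, where $\mathcal W$ is a finite set of variables. It is *simple* if no variable occurs twice, and *ordinary* if it has no variables. A *valuation* is a map $\nu:\mathcal W\to\Sigma$. Replacing every variable $x$ of $e$ by $\nu(x)$ gives an ordinary expression $\nu(e)$, with language $\mathcal L(\nu(e))$.

**Definition 1** *The certainty and possibility languages of $e$ are*

$$\mathcal L_\Box(e)=\bigcap_\nu \mathcal L(\nu(e)),\qquad \mathcal L_\Diamond(e)=\bigcup_\nu \mathcal L(\nu(e)).$$

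The same definitions apply to NFAs over $\Sigma\cup\mathcal W$. The usual polynomial-time translation of $e$ gives an $\varepsilon$-free NFA $\mathcal A_e$ with $\mathcal L(\nu(\mathcal A_e))=\mathcal L(\nu(e))$ for all $\nu$.

Inside an expression, a finite set stands for the union of its elements, and $e^j$ stands for $j$ copies of $e$ written out. For a bit $b$ we put $\bar b=1-b$.

## 3 Basic Problems

Below, $*$ is $\Box$ or $\Diamond$, the expressions $e,e_1,e_2$ are parameterized, and $e'$ is ordinary.

- NONEMPTINESS$_*$: decide whether $\mathcal L_*(e)\ne\emptyset$. In NONEMPTINESS-AUTOMATA$_*$ the input is an NFA instead.
- UNIVERSALITY$_*$: decide whether $\mathcal L_*(e)=\Sigma^*$.
- CONTAINMENT$_*$: decide whether $\mathcal L_*(e_1)\subseteq\mathcal L_*(e_2)$.
- MEMBERSHIP$_*$: decide whether a given word lies in $\mathcal L_*(e)$.
- NONEMPTYINTREG$_*$: decide whether $\mathcal L(e')\cap\mathcal L_*(e)\neq\emptyset$.
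- CONSTRUCTNFA$_*$: compute an NFA over $\Sigma$ for $\mathcal L_*(e)$.

The upper bounds allow $\Sigma$ to be part of the input. In the lower bounds $\Sigma=\{0,1\}$, unless stated otherwise.

## 4 Decision problems

### 4.1 Nonemptiness

**Theorem 1** ([1])
- NONEMPTINESS$_\Box$ *is* EXPSPACE-*complete.*
- NONEMPTINESS-AUTOMATA$_\Diamond$ *is* NLOGSPACE-*complete.*

For the second item, $\mathcal L_\Diamond(\mathcal A)\neq\emptyset$ iff a final state of $\mathcal A$ is reachable from the initial state, whatever the labels are. This is directed reachability, which is NLOGSPACE-complete [4].

For the upper bound in the first item, guess a word letter by letter. For each of the at most $|\Sigma|^{|e|}$ valuations $\nu$, maintain the set of states that $\nu(\mathcal A_e)$ can reach on the word read so far. This table takes exponential space and tells us whether the word is in $\mathcal L_\Box(e)$. By Savitch's theorem [7], nondeterministic exponential space equals EXPSPACE.

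We now prove the lower bound.

**Traces** Fix $L\in{}$EXPSPACE and a one-tape Turing machine that decides it. An instruction $(q,b,b',d,q')$ says: in state $q$, read $b$, write $b'$, move by $d\in\{-1,+1\}$, and enter state $q'$. The input $a=a_1\cdots a_k$ occupies cells $1,\dots,k$, and the machine starts on cell $1$ in state $q_0$. Its head stays in
$$C=\{0,\dots,2^n-1\},$$
where $n>k$ is given by a fixed polynomial in $k$.

To let the machine write its own input, add a new state $\ell$ and the instructions
$$\mathit{load}_b=(\ell,\mathrm{blank},b,-1,\ell)\ \text{ for each input letter } b,\qquad \mathit{start}=(\ell,\mathrm{blank},\mathrm{blank},+1,q_0).$$
Call the resulting nondeterministic machine $M$. Name its instructions by the words of $\Delta=\{0,1\}^s$, for a constant $s$. Some instructions may get several names, so that every word of $\Delta$ is used. We refer to instructions by their names.

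A *trace* is a nonempty sequence $\tau=(t_1,h_1)\cdots(t_m,h_m)$ over $\Delta\times C$. It is *valid* if $M$, placed on cell $h_1$ of a blank tape in the source state of $t_1$, can execute $t_1,\dots,t_m$ in this order, each $t_i$ on cell $h_i$, and ends in the accepting state. The trace
$$\pi=(\mathit{load}_{a_k},k)\cdots(\mathit{load}_{a_1},1)\,(\mathit{start},0)$$
produces the initial configuration on $a$, after which $\ell$ is never entered again. Hence
$$a\in L\iff\text{some valid trace begins with }\pi. \tag{1}$$

**What one cell sees** The *view* of $\tau$ from a cell $c\in C$ is the word
$$\mathrm{view}_c(\tau)=(t_1,\rho_1)\cdots(t_m,\rho_m)$$
over $\Omega=\Delta\times\{<,=,>\}$, where $\rho_i$ is the relation for which $h_i\mathrel{\rho_i}c$ holds. For example, positions $1,2,3,2$ are seen from cell $2$ as $<,=,>,=$. A step from $h$ to $h+1$ is seen from every cell as one of the pairs in
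$$R=\{(<,<),\ (<,=),\ (=,>),\ (>,>)\}.$$

Let $K$ be the set of nonempty words $(t_1,\rho_1)\cdots(t_m,\rho_m)$ over $\Omega$ that satisfy three conditions.

- *State.* For $i<m$, the instruction $t_{i+1}$ starts in the state that $t_i$ enters. The instruction $t_m$ enters the accepting state.
- *Head.* For $i<m$, we have $(\rho_i,\rho_{i+1})\in R$ if $t_i$ moves right, and $(\rho_{i+1},\rho_i)\in R$ if $t_i$ moves left.
- *Tape.* In the subsequence of instructions marked $=$, the first reads a blank, and every other one reads what its predecessor in the subsequence wrote.

A finite automaton checks these conditions by remembering the previous letter and one tape symbol. So $K$ is regular, and it *depends only on $M$*.

**Lemma 1** *A trace $\tau$ is valid iff $\mathrm{view}_c(\tau)\in K$ for all $c\in C$.*

*Proof:* The views of a valid trace satisfy the three conditions by the definition of a computation. Conversely, suppose that all views are in $K$. Let $i<m$, and suppose that $t_i$ moves right. The head condition for $c=h_i$ gives $h_{i+1}>h_i$. In particular $h_i+1\in C$, and the head condition for $c=h_i+1$ gives $h_{i+1}\le h_i+1$. Thus $h_{i+1}=h_i+1$. For a left move, exchange the roles of $h_i$ and $h_{i+1}$.

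So the positions follow the moves. The tape condition for $c=h_i$ now says that $t_i$ reads the symbol that is actually under the head. By the state condition, each instruction is applied in the right state and the last one accepts. $\square$

**Comparing with variables** If $h\in C$ has binary digits $b_1\cdots b_n$, most significant first, let $[h]=b_1\bar b_1\cdots b_n\bar b_n$. The *code* of a trace is the binary word
$$\langle\tau\rangle=t_1[h_1]\cdots t_m[h_m].$$
Take variables $x_1,\dots,x_n$. Their valuations are exactly the maps $\nu_c$, for $c\in C$, where $\nu_c(x_i)$ is the $i$th binary digit of $c$. Define

$$\begin{aligned}
E_= &= x_1\Sigma\ x_2\Sigma\cdots x_n\Sigma,\\
E_< &= \textstyle\bigcup_{i=1}^n\ x_1\Sigma\cdots x_{i-1}\Sigma\cdot 0x_i\cdot\Sigma^{2(n-i)},\\
E_> &= \textstyle\bigcup_{i=1}^n\ x_1\Sigma\cdots x_{i-1}\Sigma\cdot 1x_i\cdot\Sigma^{2(n-i)}.
\end{aligned}$$

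For a regular expression $r$ over $\Omega$, let $\widehat r$ be the result of replacing every letter $(t,\rho)$ by $t\cdot E_\rho$.

**Lemma 2** *For every trace $\tau$ and every $c\in C$, we have $\langle\tau\rangle\in\mathcal L(\nu_c(\widehat r\,))$ iff $\mathrm{view}_c(\tau)\in\mathcal L(r)$.*

*Proof:* Under a valuation $\nu$, a pair $b\bar b$ matches $x\Sigma$ iff $b=\nu(x)$. It matches $0x$ iff $b<\nu(x)$, and it matches $1x$ iff $b>\nu(x)$. Two numbers are ordered by the first digit in which they differ, so $[h]$ matches $\nu_c(E_\rho)$ iff $h\mathrel\rho c$.

Every word matching some $\nu_c(t\cdot E_\rho)$ has length $s+2n$. Hence the only way to cut $\langle\tau\rangle$ into such words is into its blocks $t_i[h_i]$. By the previous paragraph, the $i$th block matches $\nu_c(t\cdot E_\rho)$ exactly when $(t,\rho)$ is the $i$th letter of $\mathrm{view}_c(\tau)$. $\square$

**The reduction** Fix a regular expression $r$ for $K$, and put
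$$f=\langle\pi\rangle\,\big(\Sigma^s(01\mid10)^n\big)^*,\qquad g=\widehat r .$$
The ordinary expression $f$ denotes the codes of the traces that begin with $\pi$. By Lemmas 1 and 2,
$$V=\mathcal L(f)\cap\mathcal L_\Box(g)$$
consists of the codes of the valid ones. With one more variable $z$, let
$$e\;=\;z1\cdot f\ \mid\ 0z\cdot g .$$
For $z=0$ this is $01f\mid 00g$, and for $z=1$ it is $11f\mid 01g$. A word that matches in both cases has the form $01w$. The valuations with $z=0$ then require exactly that $w\in\mathcal L(f)$, and those with $z=1$ that $w\in\mathcal L_\Box(g)$. Hence $\mathcal L_\Box(e)=01\cdot V$, which by (1) is nonempty iff $a\in L$.

Since $r$ does not depend on $a$, the expression $e$ has size $O(n^2)$ and can be written down in polynomial time. This proves Theorem 1. $\square$

### 4.2 Universality

**Theorem 2** ([1])
- UNIVERSALITY$_\Diamond$ *is* EXPSPACE-*complete.*
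- UNIVERSALITY$_\Box$ *is* PSPACE-*complete.*

*Proof:* The second item holds because universality of ordinary expressions is PSPACE-complete [6], and the expressions $\nu(e)$ can be tested one after another. For the upper bound in the first item, guess a word outside $\mathcal L_\Diamond(e)$ using the table of Section 4.1.

For the lower bound, fix an expression $r'$ for $\Omega^*\setminus K$, and let $g'=\widehat{r'}$. By Lemmas 1 and 2, the code of a trace is in $\mathcal L_\Diamond(g')$ iff the trace is not valid.

We also need an ordinary expression $f'$ for the complement of $\mathcal L(f)$. Write $\langle\pi\rangle=u_1\cdots u_p$ and $B=\Sigma^s(01\mid10)^n$. A word is outside $\mathcal L(f)$ iff it does not begin with $\langle\pi\rangle$, or some correct blocks are followed by an incomplete or incorrect one. So we take

$$f'=\bigcup_{j=0}^{p-1}u_1\cdots u_j(\varepsilon\mid\bar u_{j+1}\Sigma^*)\ \Big|\ B^*\Sigma(\Sigma\mid\varepsilon)^{s+2n-2}\ \Big|\ B^*\Sigma^s(\Sigma\Sigma\mid\varepsilon)^{n-1}(00\mid11)\Sigma^* .$$

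Then $f'\mid g'$ has polynomial size, and $\mathcal L_\Diamond(f'\mid g')=\Sigma^*\setminus V$. This language is $\Sigma^*$ iff $a\notin L$. As EXPSPACE is closed under complement, hardness follows. $\square$

The expressions above repeat variables. Propositions 1 and 3 of [1] say that both EXPSPACE bounds persist for simple expressions. We obtain this for every alphabet with at least two letters.

**Proposition 1** *Over every fixed alphabet with at least two letters,* NONEMPTINESS$_\Box$ *and* UNIVERSALITY$_\Diamond$ *are* EXPSPACE-*hard for simple expressions.*

The idea is to write the transition table of an automaton into the word. One simple expression can then follow the table. The proof is in the appendix and does not return to Turing machines.

### 4.3 Containment, intersection and membership

**Theorem 3** ([1])
- CONTAINMENT$_\Box$, CONTAINMENT$_\Diamond$ *and* NONEMPTYINTREG$_\Box$ *are* EXPSPACE-*complete.*
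- MEMBERSHIP$_\Diamond$ *and* NONEMPTYINTREG$_\Diamond$ *are* NP-*complete, and* MEMBERSHIP$_\Box$ *is* coNP-*complete.*

The first item follows from Theorems 1 and 2, as in [1]. For the second, the appendix gives shortened variants of the reductions in [1].

## 5 Computing automata

The remaining entry of the classification already has a short proof in [1]. For completeness, we give essentially that proof in the appendix.

**Theorem 4** ([1]) CONSTRUCTNFA$_\Diamond$ *is solvable in exponential time, and* CONSTRUCTNFA$_\Box$ *in doubly exponential time. There are expressions of size $O(n)$ for which the NFAs need at least $2^n$ and $2^{2^n}$ states, respectively.*

## 6 Future work

Lemma 1 does not mention parameterized expressions. It can be used with any formalism that quantifies universally over an $n$-bit number and compares it with numbers written in a word. It would be interesting to see how far it shortens the reductions in [2] and [3].

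## 7 Appendix: remaining proofs

### Proof of Proposition 1

Let $\Gamma\supseteq\{0,1\}$ be the target alphabet, and let $N=\Gamma\setminus\{0\}$. Let $\beta:\Gamma\to\{0,1\}$ send $0$ to $0$ and every letter of $N$ to $1$. We extend valuations by $\nu(0)=0$ and $\nu(1)=1$.

**Lemma 3** *Given an $\varepsilon$-free NFA $\mathcal A$ over $\{0,1\}\cup\mathcal W$, one can compute in polynomial time a simple expression $G$ over $\Gamma$ and a homomorphism $\varphi:\{0,1\}^*\to\Gamma^*$ such that:*

1. *neither of $\varphi(0),\varphi(1)$ is a prefix of the other;*
2. *for both semantics and every nonempty $w$, we have $\varphi(w)\in\mathcal L_*(G)$ iff $w\in\mathcal L_*(\mathcal A)$.*

*Here the variables range over $\Gamma$ in $G$, and over $\{0,1\}$ in $\mathcal A$.*

*Proof:* Let $\mathcal A$ have state set $Q$ and initial state $q_{\rm in}$. We may assume that it has a transition. We first work over a larger alphabet $\Theta$, consisting of $\Gamma$, the states, a separator $\#$, and a letter $\dot y$ for each label $y\in\{0,1\}\cup\mathcal W$.

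An *entry* for a bit $j$ is a word $p\,\dot y\,b\,q$, where $(p,y,q)$ is a transition and $b\in\Gamma$ satisfies $\beta(b)=j$. Let $H(j)$ be the concatenation of all entries for $j$, followed by $\#$, and extend $H$ to a homomorphism. With $S=\Theta\setminus\{\#\}$, define the simple expression

$$G_0=S^*q_{\rm in}\bigg(\Big(\bigcup_y\dot y\,y\Big)\Big(\bigcup_{q\in Q}qS^*\#S^*q\ \Big|\ \bigcup_{q\text{ final}}qS^*\#\Big)\bigg)^* .$$

Let $\nu:\mathcal W\to\Gamma$, let $w=w_1\cdots w_m$ with $m\geq1$, and consider a match of $H(w)$ against $\nu(G_0)$. Each iteration of the outer star reads exactly one $\#$. So there are $m$ iterations, and the $i$th starts at the second letter of an entry $p_i\,\dot y_i\,\nu(y_i)\,q_i$ of $H(w_i)$. Such an entry exists iff $(p_i,y_i,q_i)$ is a transition with $\beta(\nu(y_i))=w_i$.

The prefix $S^*q_{\rm in}$ says that $p_1=q_{\rm in}$. For $i<m$, the $i$th iteration ends with the letter $p_{i+1}$, so it uses the first alternative, which says that $q_i=p_{i+1}$. The last iteration ends with $\#$, so it uses the second alternative, which says that $q_m$ is final. Thus a match gives an accepting run of $(\beta\circ\nu)(\mathcal A)$ on $w$. Conversely, the entries of an accepting run give a match. Hence
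$$H(w)\in\mathcal L(\nu(G_0))\iff w\in\mathcal L((\beta\circ\nu)(\mathcal A)). \tag{2}$$

To return to $\Gamma$, choose $l=O(\log|\Theta|)$ and an injection $\gamma:\Theta\to\Gamma^{l+1}$ with $\gamma(b)=0^lb$ for $b\in\Gamma$. Put $\gamma(x)=0^lx$ for variables. Let $G=\gamma(G_0)$ and $\varphi=\gamma\circ H$. Since $\nu(G)=\gamma(\nu(G_0))$ and $\gamma$ is injective on words, (2) also holds with $\varphi$ and $G$ in place of $H$ and $G_0$. As $\beta\circ\nu$ ranges over all binary valuations, item 2 follows. Item 1 holds because $H(0)\ne H(1)$ and each of these words ends with its only $\#$. $\square$

*Nonemptiness.* Apply Lemma 3 to $\mathcal A_g$. Since $\varepsilon\notin\mathcal L(f)$, we have $\mathcal L(\varphi(f))\cap\mathcal L_\Box(G)=\varphi(V)$. Following the idea of [1, Lemma 3], we combine the two conditions in the simple expression
$$e=N^*z\,\big(001\,\varphi(f)\ \mid\ N^*0001\,G\big),$$
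where $z$ is fresh. Consider the first maximal run of zeros in a word that matches $\nu(e)$.

- If $\nu(z)=0$, its length is $3$ in the left alternative, and $1$ or $4$ in the right one.
- If $\nu(z)\neq0$, its length is $2$ in the left alternative, and $3$ in the right one.

So every word of $\mathcal L_\Box(e)$ has the form $v\,0001\,w$ with $v\in N^*$ and $w\in\mathcal L(\varphi(f))\cap\mathcal L_\Box(G)$. Conversely, such a word is in $\mathcal L_\Box(e)$ whenever $v$ contains all letters of $N$. Thus $\mathcal L_\Box(e)\neq\emptyset$ iff $V\ne\emptyset$.

*Universality.* Apply Lemma 3 to $\mathcal A_{g'}$, and let $P=\{\varphi(0),\varphi(1)\}$. Let $U$ be the set of nonempty proper prefixes of words in $P$. Let $U'$ be the set of words $vb$ such that $v\in U\cup\{\varepsilon\}$, $b\in\Gamma$, and $vb$ is not a prefix of a word in $P$. By item 1, $\varphi$ is injective and $D=P^*(U\mid U'\Gamma^*)$ denotes the complement of its image.

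By item 2, and since $\varepsilon\in\mathcal L(f')$, a word $\varphi(w)$ lies in $\mathcal L_\Diamond(\varphi(f')\mid G)$ iff $w\in\mathcal L_\Diamond(f'\mid g')$, that is, iff $w\notin V$. Therefore the simple expression $D\mid\varphi(f')\mid G$ has possibility language $\Gamma^*\setminus\varphi(V)$. This is $\Gamma^*$ iff $V=\emptyset$. $\square$

### Proof of Theorem 3

(Part 1) For the upper bounds, guess a counterexample to containment, or a word in the intersection, while maintaining the table of Section 4.1 for both expressions. The lower bounds follow from Theorems 1 and 2, by taking $e_2=\emptyset$ in CONTAINMENT$_\Box$, $e_1=\Sigma^*$ in CONTAINMENT$_\Diamond$, and $e'=\Sigma^*$ in NONEMPTYINTREG$_\Box$.

(Part 2) Once a valuation is guessed, membership, non-membership and nonemptiness of the intersection with $\mathcal L(e')$ can be tested in polynomial time. This gives the upper bounds.

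For hardness we use monotone not-all-equal satisfiability, which is NP-complete [8]. An instance is a list of triples $(x_i,y_i,z_i)$, $1\le i\le m$, drawn from a common set of variables. The question is whether some binary valuation gives every triple both values. Such a valuation exists iff
$$(01)^m\in\mathcal L_\Diamond\big((x_1\mid y_1\mid z_1)^2\cdots(x_m\mid y_m\mid z_m)^2\big),$$
and no such valuation exists iff
$$000111\in\mathcal L_\Box\Big(\bigcup_{i=1}^m\,(x_iy_iz_i111\mid000x_iy_iz_i)\Big).$$
Finally, MEMBERSHIP$_\Diamond$ is the case of NONEMPTYINTREG$_\Diamond$ in which $e'$ is a single word. $\square$

### Proof of Theorem 4

For the upper bounds, take the union or the product of the exponentially many automata $\nu(\mathcal A_e)$.

In an NFA for $\mathcal L_\Diamond((x_1\cdots x_n)^*)$, fix an accepting run on $vv$ for each $v\in\Sigma^n$. The $2^n$ middle states of these runs are distinct, because $vv'$ is not in the language for distinct $v,v'\in\Sigma^n$.

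The language $\mathcal L_\Box((\Sigma^n)^*x_1\cdots x_n(\Sigma^n)^*)$ consists of the sequences of $n$-letter blocks in which every possible block occurs. For $T\subseteq\Sigma^n$, let $u_T$ list the blocks in $T$, and let $v_T$ list the other blocks. In an NFA for the language, fix an accepting run on $u_Tv_T$, and let $q_T$ be its state after $u_T$. If $q_T=q_{T'}$, then $u_Tv_{T'}$ and $u_{T'}v_T$ are both accepted, so $T'\subseteq T$ and $T\subseteq T'$. Hence the NFA has at least $2^{2^n}$ states. $\square$
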